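\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^N_+}

\title[A short proof of the classification in the half-space]
{A short proof of the classification of solutions to
$-\Delta u=u^{-\gamma}$ in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show, by one comparison in a half-ball, that a positive solution to
$-\Delta u=u^{-\gamma}$ in the half-space with zero boundary values is
determined by the number $\inf u/x_N$. The classification theorem of Montoro,
Muglia and Sciunzi follows at once.
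\end{abstract}

\maketitle

\section{Introduction}
This note is about the singular Dirichlet problem
\begin{equation}\tag{$\mathcal P_\gamma$}\label{P}
\begin{cases}
-\Delta u=u^{-\gamma} & \text{in }\Rn\\
u>0 & \text{in }\Rn\\
u=0 & \text{on }\partial\Rn.
\end{cases}
\end{equation}
Here $N\ge1$, $\gamma>1$ and $\Rn=\{x=(x',x_N)\in\R^{N-1}\times\R : x_N>0\}$.
The problem describes boundary blow-up limits for singular equations in bounded
domains, see \cite{ES}. By a solution we always mean a classical one, with
\[
u\in C^2(\Rn)\cap C^0(\overline{\Rn}).
\]

Montoro, Muglia and Sciunzi \cite[Theorem 1]{MMS1} classified the solutions that
are bounded in some strip $\{0<x_N<\bar\lambda\}$, and they removed this
hypothesis in \cite{MMS2}. We give a new proof of their theorem, which does not
need the hypothesis either.

\begin{thm}\label{main}
Exactly one function $v\in C^2(\R_+)\cap C^0(\overline{\R_+})$ satisfies
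\begin{equation}\label{ode}
\begin{cases}
-v''=v^{-\gamma},\quad v>0 \qquad \text{in }\R_+\\
v(0)=0,\quad \displaystyle\lim_{t\to+\infty}v'(t)=1.
\end{cases}
\end{equation}
Every solution $u$ to \eqref{P} depends on $x_N$ only, and either
\[
u(x)=C_\gamma\,x_N^{\frac2{\gamma+1}},\qquad
C_\gamma:=\frac{(\gamma+1)^{\frac2{\gamma+1}}}{(2\gamma-2)^{\frac1{\gamma+1}}},
\]
or, for some $\lambda>0$,
\[
u(x)=\lambda^{-\frac2{\gamma+1}}\,v(\lambda x_N).
\]
\end{thm}

The proof in \cite{MMS1} rests on sharp bounds for $u$ and $\nabla u$ and on a
maximum principle in unbounded domains from \cite{BCN}. The shortest earlier
proofs that we know are those of \cite{MMS2} and of Le \cite[Theorem 4]{Le}.
They have two stages. The first gives the 1-D symmetry, by moving planes for the
Kelvin transform of $u$, which solves a weighted equation and may be singular at
a boundary point. The second determines all the solutions of the resulting ODE.
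As reported in \cite{Le}, the symmetry is also contained in an older theorem of
Porretta and V\'eron \cite[Theorem III]{PV}.

We replace both stages by one observation: \emph{two solutions with the same
value of $\inf u/x_N$ coincide}. It then suffices to exhibit one solution for
each value. The only tools are the Poisson formula in a ball and the weak
maximum principle in a half-ball. We need no a priori estimate, no Kelvin
transform, no moving or sliding argument, and no separate uniqueness proof for
the ODE.

Solutions are also labelled by a slope at infinity in the works of Guo and Zhang
\cite{GZ}, on the fractional problem, and of Guo, Li and Zhang \cite{GLZ}, on
Lipschitz cones. The latter is the closest to this note. There, harmonic
replacement and the boundary Harnack inequality give a growth bound, and the
classification is then reached by iterating a nonlinear boundary Harnack
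principle. We use the same two linear ingredients, but we apply them to $u-ax_N$,
with $a=\inf u/x_N$, instead of $u$. This gives uniqueness directly. Behind this
choice is the classical fact that a subharmonic function lying below a Green
potential is nonpositive. A related Phragm\'en--Lindel\"of argument, based on
half-spherical means, was used by Montaru, Sirakov and Souplet
\cite[Section 5]{MSS} to compare the components of elliptic systems. No result
from these papers is used below.

Section \ref{pde} contains the comparison argument. In Section \ref{sode} we
write down the one-dimensional solutions, and in Section \ref{concl} we deduce
Theorem \ref{main}.

\section{Comparison principle and 1-D symmetry}\label{pde}

\begin{defn}
The slope of a solution $u$ to \eqref{P} is the number
\[
a(u):=\inf_{x\in\Rn}\frac{u(x)}{x_N}\in[0,+\infty).
\]
\end{defn}

We write $B_R=\{|x|<R\}$, $B_R^+=B_R\cap\Rn$, $S_R^+=\partial B_R\cap\Rn$ and
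$\omega_N=|B_1|$. Recall the Poisson formula \cite[Theorem 2.6]{GT}: if $N\ge2$
and $\varphi\in C^0(\partial B_R)$, then
\[
x\longmapsto\frac{R^2-|x|^2}{N\omega_NR}
\int_{\partial B_R}\frac{\varphi(y)}{|x-y|^N}\,dS_y
\]
is harmonic in $B_R$ and extends continuously by $\varphi$ to $\partial B_R$.
The next lemma is the well-known flat case of the boundary Harnack inequality,
which can be read off this formula.

\begin{lem}\label{harm}
Let $p\in C^0(\overline{\Rn})$ be nonnegative and vanish on $\partial\Rn$. For
every $R>0$ there is a nonnegative $h\in C^0(\overline{B_R^+})$, harmonic in
$B_R^+$ and equal to $p$ on $\partial B_R^+$, such that
\[
\frac{h(x)}{x_N}\le K\,\frac{h(z)}{z_N}\qquad\text{for all }x,z\in B_{R/2}^+,
\]
where $K=4\cdot3^{N+1}$.
\end{lem}

\begin{proof}
If $N=1$, take $h(x)=p(R)x/R$. If $N\ge2$, let $h$ be the Poisson integral in
$B_R$ of the odd extension of $p$. Then $h$ is odd in $x_N$, so $h=p$ on the
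whole of $\partial B_R^+$. With $\bar y=(y',-y_N)$ we have, for $x\in B_R^+$,
\[
h(x)=\frac{R^2-|x|^2}{N\omega_NR}\int_{S_R^+}
\left(\frac1{|x-y|^N}-\frac1{|x-\bar y|^N}\right)p(y)\,dS_y .
\]
Since $|x-\bar y|^2-|x-y|^2=4x_Ny_N$, the mean value theorem for
$s\mapsto s^{-N/2}$ shows that the bracket equals $2Nx_Ny_N\,\rho^{-N-2}$ for
some $\rho$ between $|x-y|$ and $|x-\bar y|$. In particular $h\ge0$. If
$x\in B_{R/2}^+$, then $R/2\le\rho\le3R/2$ and $3R^2/4\le R^2-|x|^2\le R^2$, so
\[
\frac34\Big(\frac23\Big)^{N+2}I\le\frac{h(x)}{x_N}\le2^{N+2}I,
\qquad I:=\frac{2}{\omega_NR^{N+1}}\int_{S_R^+}y_N\,p(y)\,dS_y .
\]
As $I$ does not depend on $x$, the lemma follows.
\end{proof}

\begin{prop}\label{comp}
If $u$ and $w$ solve \eqref{P} and $a(u)\le a(w)$, then $u\le w$.
\end{prop}

\begin{proof}
Set $p:=u-a(u)x_N$. This function is nonnegative and superharmonic, and it
vanishes on $\partial\Rn$. Moreover $u-w\le p$, because $w\ge a(u)x_N$.

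Fix $x,z\in\Rn$, take $R>2\max\{|x|,|z|\}$, and let $h$ be given by Lemma
\ref{harm}. We claim that
\begin{equation}\label{sandwich}
u-w\le h\le p\qquad\text{in }B_R^+ .
\end{equation}
Both inequalities hold on $\partial B_R^+$, where $h=p$. The second one extends
to $B_R^+$ by the maximum principle. If the first one failed, $u-w-h$ would have
a positive maximum at an interior point. At that point $u>w$, since $h\ge0$, and
therefore
\[
\Delta(u-w-h)=w^{-\gamma}-u^{-\gamma}>0,
\]
which is impossible at a maximum. This proves \eqref{sandwich}.

By \eqref{sandwich} and Lemma \ref{harm},
\[
\frac{u(x)-w(x)}{x_N}\le\frac{h(x)}{x_N}\le K\,\frac{h(z)}{z_N}
\le K\left(\frac{u(z)}{z_N}-a(u)\right).
\]
The first and last terms do not involve $R$, and the infimum of the last one
over $z\in\Rn$ is zero by the definition of $a(u)$. Hence $u(x)\le w(x)$.
\end{proof}

\begin{cor}\label{uniq}
Two solutions to \eqref{P} with the same slope coincide. In particular, every
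solution depends on $x_N$ only.
\end{cor}

\begin{proof}
Apply Proposition \ref{comp} in both directions. For the second assertion, note
that a horizontal translate of a solution is a solution with the same slope.
\end{proof}

\section{ODE analysis}\label{sode}

It remains to exhibit a solution for each slope. Let $w=w(x_N)$ be a solution to
\eqref{P}. Then $w$ is concave and $w(0)=0$, so $w'(t)$ and $w(t)/t$ are
nonincreasing. By l'H\^opital's rule,
\begin{equation}\label{slope}
a(w)=\lim_{t\to+\infty}\frac{w(t)}t=\lim_{t\to+\infty}w'(t).
\end{equation}
The profile $v$ is given by the usual quadrature, as in \cite{Le}.

\begin{lem}\label{exist}
Problem \eqref{ode} has a solution $v\in C^2(\R_+)\cap C^0(\overline{\R_+})$.
\end{lem}

\begin{proof}
The function $g(s):=\big(1+\frac2{\gamma-1}s^{1-\gamma}\big)^{1/2}$ is smooth on
$\R_+$ and decreases to $1$ as $s\to+\infty$. Hence
$s\mapsto\int_0^s d\sigma/g(\sigma)$ is an increasing homeomorphism of
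$[0,+\infty)$ onto itself, smooth and with positive derivative on $\R_+$. Let $v$
be its inverse. Then $v(0)=0$, and on $\R_+$
\[
v>0,\qquad v'=g(v),\qquad v''=\tfrac12(g^2)'(v)=-v^{-\gamma}.
\]
As $t\to+\infty$ we have $v(t)\to+\infty$, and so $v'(t)\to1$.
\end{proof}

\section{Conclusion: proof of Theorem \ref{main}}\label{concl}

Lemma \ref{exist} gives a solution $v$ to \eqref{ode}. By \eqref{slope}, any
solution to \eqref{ode}, seen as a function of $x_N$, solves \eqref{P} with slope
$1$. Thus $v$ is unique by Corollary \ref{uniq}.

Put $\alpha=2/(\gamma+1)\in(0,1)$ and
\[
v_0(t):=C_\gamma t^\alpha,\qquad
v_\lambda(t):=\lambda^{-\alpha}v(\lambda t)\quad\text{for }\lambda>0 .
\]
Since $2-\alpha=\alpha\gamma$ and $\alpha(1-\alpha)C_\gamma^{\gamma+1}=1$, the
function $v_\lambda(x_N)$ solves \eqref{P} for every $\lambda\ge0$. By
\eqref{slope} its slope is $\lambda^{1-\alpha}$. Given any solution $u$ to
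\eqref{P}, choose $\lambda\ge0$ with $\lambda^{1-\alpha}=a(u)$. Corollary
\ref{uniq} gives $u(x)=v_\lambda(x_N)$. \qed

\begin{rem}
In Section \ref{pde} we only used that $s\mapsto s^{-\gamma}$ is positive and
strictly decreasing. So Proposition \ref{comp} holds, with the same proof, for
$-\Delta u=f(x,u)$ whenever $f(x,s)$ is positive and strictly decreasing in
$s>0$. If $f$ does not depend on $x'$, the 1-D symmetry follows as well.
\end{rem}

\end{document}
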